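\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\VBB}{\overline{V}^{\mathrm{BB}}}
\newcommand{\Lq}{\Lambda^{\mathrm{qmaps}}_{\mathrm{CM}}}
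\newcommand{\lqm}{\lambda^{\mathrm{qmaps}}_{\mathrm{CM}}}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\title[Quasimaps and binary forms]{K-moduli of quasimaps via binary forms
and quasi-projectivity of moduli of Calabi--Yau fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Hashizume and Hattori. The first
says that log Fano quasimaps have a projective K-moduli space with ample CM
line bundle. The second maps the seminormalized K-moduli space of Abelian or
symplectic fibrations over $\PP^1$ quasi-finitely to that space and compares
the CM line bundles. The proofs rest on the invariant theory of binary forms,
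one fiber integral, division of polynomials, and a counting argument. They
also show that the moduli space of fibrations is quasi-projective without
seminormalization.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper reproves the two main theorems of Hashizume and Hattori \cite{HH2}
by more elementary means.

\subsection{Positivity of CM line bundles for Calabi--Yau fibrations}

Odaka's K-moduli conjecture (see \cite[Conjecture 1.1]{HH2}) predicts that
K-polystable polarized varieties have quasi-projective moduli spaces,
polarized by the CM line bundle. One test case is the moduli space $M$ of
uniformly adiabatically K-stable fibrations $f\colon (X,A)\to\PP^1$ with
$K_X\sim_\QQ -uf^*\cO(1)$ and $u>0$. It was constructed in \cite{HH1} as a
separated algebraic space. In general it is not proper, so numerical criteria
for ampleness do not apply. The solution found in \cite{HH2} is to map it to
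a projective moduli space of \emph{quasimaps}, that is, of maps from $\PP^1$
that are allowed to have base points.

\subsection{Main results and key ideas}

The definitions are recalled in Sections \ref{sec:pre} and \ref{sec:qm}. The
first theorem is \cite[Theorem 1.2]{HH2}. It holds over any algebraically
closed field of characteristic zero.

\begin{thm}[see Theorem \ref{thm:git}]\label{main1}
Let $\iota\colon W\hookrightarrow\PP^N$ be a closed immersion. The
K-semistable log Fano quasimaps to $W$ with fixed numerical data form an
Artin stack $\cM^{\mathrm{Kss}}_\iota$ of finite type. It has a projective
good moduli space $M^{\mathrm{Kps}}_\iota$, whose closed points are the
isomorphism classes of K-polystable quasimaps. The CM line bundle descends to
an ample $\QQ$-line bundle $\Lq$ on $M^{\mathrm{Kps}}_\iota$.
\end{thm}

Now work over $\CC$. Let $V$ be a component of the moduli space of polarized
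Abelian varieties, or of polarized symplectic varieties smoothable to
projective irreducible holomorphic symplectic manifolds. Let $M_V\subset M$
parametrize the fibrations with general fiber in $V$, and let
$\Lambda_{\mathrm{CM},t}$ be the CM line bundle for the polarization
$A-rtK_X$. The second theorem is a slightly sharper form of
\cite[Theorem 1.3]{HH2}.

\begin{thm}\label{main2}
There are a closed immersion $\iota\colon\VBB\hookrightarrow\PP^N$ of the
Baily--Borel compactification and a quasi-finite morphism
\[
\alpha\colon (M_V)_{\mathrm{red}}\longrightarrow M^{\mathrm{Kps}}_\iota .
\]
Let $\nu\colon M_V^\nu\to M_V$ be the normalization, and let
$\alpha_\nu\colon M_V^\nu\to M^{\mathrm{Kps}}_\iota$ be induced by $\alpha$.
On each connected component of $M_V^\nu$ there are $\tau_0\in\QQ$ and a
$\QQ$-line bundle $E$ such that
\begin{equation}\label{eq:main}
\nu^*\Lambda_{\mathrm{CM},t}
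=\frac{1}{2u}\,\alpha_\nu^*\Lq+\frac{1}{(rt+\tau_0)^2}\,E
\qquad (t\gg0).
\end{equation}
Consequently, the seminormalization $M_V^{\mathrm{sn}}$ is quasi-finite over
$M^{\mathrm{Kps}}_\iota$ and quasi-projective. Moreover,
$\nu^*\Lambda_{\mathrm{CM},t}$ converges to $\frac1{2u}\alpha_\nu^*\Lq$ in
$\Pic_\QQ(M_V^\nu)$ and is ample for all sufficiently large $t$.
\end{thm}

A short extra argument settles a point left open in \cite[Remark 1.4]{HH2}.

\begin{thm}\label{main3}
The space $M_V$ itself is a quasi-projective scheme.
\end{thm}

We do not prove that $\Lambda_{\mathrm{CM},t}$ is ample before normalization.

The following example, which also motivates \cite{HH2}, is the model for our
proof.

\begin{ex}[\cite{Mir}]
Consider a rational elliptic surface $y^2=4x^3-g_2x-g_3$. The pair
$(g_2^3,\,g_2^3-27g_3^2)$ consists of two modular forms of weight $12$,
evaluated on the smooth fibers. They extend across the singular fibers to
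binary forms of degree $12$. The moduli space is then built from the
$\mathrm{SL}_2$-invariants of binary forms.
\end{ex}

Four observations let us treat the general case in the same way.
\begin{enumerate}
\item By the Hodge index theorem, the Donaldson--Futaki invariant of a curve
is concave in the polarization. This reduces K-stability of quasimaps, for
every weight, to the Hilbert--Mumford criterion for binary forms.
\item By Fubini's theorem, the order of vanishing of the modular forms at a
singular fiber is determined by the log canonical threshold of that fiber.
In particular they have no poles.
\item By division with remainder, a section that has no poles on any fiber
has no poles in a family over a reduced base. This defines $\alpha$.
\item A space of finite type over $\CC$ with countably many points is finite.
So quasi-finiteness only requires the quasimap to determine the fibration up
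to countably many choices.
\end{enumerate}

\subsection{Related works}

The notion of K-stability for quasimaps, the quasimap attached to a
fibration, and the plan of deducing positivity from a quasi-finite map are
due to \cite{HH2}. There Theorem \ref{main1} is proved by checking the
valuative criteria of \cite{AHLH} and by using the K-moduli theory of log
Fano pairs, including \cite{XZ}. The morphism $\alpha$ is obtained from the
canonical bundle formula over bases of arbitrary dimension, by extending the
semiampleness theorems of Fujino \cite{Fuj} and H.~Kim. Its quasi-finiteness
is proved with the minimal model program. These steps are replaced here by
(1)--(4), although our count in (4) shares with \cite{HH2} the use of finite
covers and of a crepant comparison of models. Hattori \cite{Hat3} carries the
strategy of \cite{HH2} over to Kodaira dimension one and to more general
fibers, again for the seminormalization.

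The GIT quotients that we use go back to Miranda \cite{Mir} and Parker
\cite{Par}. Hattori and Maeda \cite{HM} extend the moduli theory of
\cite{HH2}. They observe that it recovers Parker's quotients when the target
is $\PP^N$ and the boundary consists of marked points. We take such a
comparison as the construction and prove it directly from test
configurations. Abban and Hattori \cite{AH} treat linear systems on Fano
varieties of any dimension. For log pairs on $\PP^1$ the stability criterion
is well known \cite{Li}, and the use of base change and of the Hodge index
theorem to decrease the Donaldson--Futaki invariant comes from \cite{LX}.

The link between fiber integrals and log canonical thresholds is also known;
see \cite{EFM,Kim}, and see \cite{Tos} for degenerations with bounded
integrals. Our use of sections vanishing on the boundary to handle nilpotents
in Theorem \ref{main3} is suggested by \cite{BBT}.

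\subsection{Structure of the paper}

Section \ref{sec:pre} states the results that we quote and sets up the moduli
stacks and the period map. No result of \cite{HH2} is used. Section
\ref{sec:qm} proves Theorem \ref{main1}, and Section \ref{sec:mor} proves
Theorems \ref{main2} and \ref{main3}.

\section{Preliminaries}\label{sec:pre}

\subsection*{Notations and conventions}
In Section \ref{sec:qm} the ground field $\Bbbk$ is algebraically closed of
characteristic zero. Elsewhere it is $\CC$. We write $\QQ$-line bundles
additively, and $\PP(R)$ is the space of lines in $R$. An $l$-canonical form
$\Omega$ defines a measure $|\Omega|^{2/l}$ on the smooth locus of a variety,
and all integrals are taken over smooth loci.

\subsection{Singularities of pairs}

We use three standard facts. In each of them $X$ is a normal variety.
\begin{itemize}
\item[(S1)] Let $\Omega$ be a rational $l$-canonical form that generates
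$\cO_X(l(K_X+\Delta))$. Then $(X,\Delta)$ is (sub)klt if and only if
$|\Omega|^{2/l}$ has finite mass near every point of $X$. This is seen by
pulling back to a log resolution.
\item[(S2)] Let $K_X$ be $\QQ$-Cartier and let $F\subset X$ be a reduced
Cartier divisor with normalization $F^\nu$. If $(F^\nu,\mathrm{Diff})$ is
klt, then $(X,F)$ is plt near $F$, and $F$ is normal and klt
(\cite[Theorem 4.9]{Kol13}, \cite[Proposition 5.51]{KM}).
\item[(S3)] If $X$ is klt, there is a resolution of $X$ on which every
divisor of discrepancy $\le0$ appears (\cite[Proposition 2.36]{KM}).
\end{itemize}

\subsection{Moduli of the fibers and Baily--Borel compactification}
\label{sub:fibers}

Let $\cM^{\mathrm{CY}}$ be the stack of pairs $(F,A)$, where $F$ is a
projective klt variety of dimension $n\geq1$ with $K_F\sim0$, and $A$ is an
ample line bundle of fixed degree $A^n=v_F$. In a family, $A$ is a section of
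the relative Picard scheme. This is a separated Deligne--Mumford stack of
finite type (see \cite[Chapter 8]{Vie}). The conditions on $F$ are open in
flat projective families, and $h^i(\cO_F)$ is locally constant on
$\cM^{\mathrm{CY}}$ (\cite{Elk}, \cite[Corollary 2.64]{Kol23}). The
\emph{Hodge bundle} $\lambda$ has fiber $H^0(F,\omega_F)$ and carries the
norm $\|\theta\|^2=\int_F|\theta|^2$.

We say that $F$ is \emph{of symplectic type} if it is a symplectic variety
smoothable to a projective irreducible holomorphic symplectic manifold. As in
\cite{HH2}, we assume that this manifold has $b_2\ge5$. Such an $F$ has a
crepant resolution $\tilde F$ that is irreducible holomorphic symplectic
(\cite[Corollary 5.2]{KLSV}; see also \cite{Nam06}). By
\cite[Theorem 2.2]{Nam01}, the Kuranishi spaces of $\tilde F$ and $F$ are
smooth of the same dimension, and $\tilde F\to F$ extends to a map of
Kuranishi families lying over a finite surjection
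$\mathrm{Def}(\tilde F)\to\mathrm{Def}(F)$.

\begin{lem}\label{lem:local}
Let $F$ be Abelian or of symplectic type, and let $T$ be the Kuranishi space
of $(F,A)$. Then $T$ and the general fiber over $T$ are smooth. There is a
finite surjection $\tilde T\to T$ over which the family has a simultaneous
crepant resolution, whose period map is an open embedding of $\tilde T$ into
the polarized period domain.
\end{lem}

\begin{proof}
For Abelian varieties this is classical, with $\tilde T=T$. Note that the
deformations of $A$ on a fixed $F$ are absorbed by translations.

In the symplectic case $F$ has rational singularities, so
$H^i(\cO_F)=H^i(\cO_{\tilde F})$ for all $i$. This group vanishes for $i=1$,
so $T$ is the closed subspace of $\mathrm{Def}(F)$ over which $A$ deforms.
The case $i=2$ shows that $A$ and its pullback $\tilde A$ have the same
obstructions. Hence the inverse image $\tilde T$ of $T$ is the subspace of
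$\mathrm{Def}(\tilde F)$ over which $\tilde A$ deforms. By the local Torelli
theorem, $\tilde T$ is smooth and its period map is an open embedding
(\cite[Th\'eor\`eme 5]{Bea}, \cite[1.14]{Huy}). A finite surjection of
manifolds is flat, so $\tilde T\to T$ is flat and $T$ is smooth. A very
general resolved fiber has Picard number one, so its contraction is an
isomorphism.
\end{proof}

Both classes of varieties fill out connected components of
$\cM^{\mathrm{CY}}$. Indeed, $F$ is Abelian exactly when $h^1(\cO_F)=n$
\cite[\S8]{Kaw}. The locus of symplectic type is open by Lemma
\ref{lem:local}. It is closed because its smooth members are dense in it and
their klt limits are symplectic \cite[Corollary 5.2]{KLSV}. We fix one such
component $\cV$, with coarse space $V$. It is smooth, and the substack
$\cV_{\mathrm{sm}}$ of its smooth members is dense and connected.

Let $\mathfrak D$ be the period domain, a Siegel space or a domain of type
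IV. Let $\Gamma$ be the usual arithmetic group: the integral symplectic group
of the polarization, or the group of monodromy operators fixing $c_1(A)$
\cite[\S8]{Mar}. As in \cite{HH2}, $\VBB$ is the Baily--Borel
compactification of $\Gamma\backslash\mathfrak D$. (The notation reflects the
global Torelli theorem, which we do not need.)

Let $\mathbb L$ be the homogeneous line bundle $\det H^{1,0}$, respectively
$(H^{2,0})^{\otimes n/2}$, on $\mathfrak D$, with its invariant metric. It is
a positive rational multiple of $K_{\mathfrak D}$. So by \cite{BB}, for
sufficiently divisible $l$, the bundle $\mathbb L^{\otimes l}$ descends to
$\Gamma\backslash\mathfrak D$ and extends to a very ample line bundle
$\cO(1)$ on $\VBB$.

\begin{thm}[{Mumford \cite[Theorem 3.1, Proposition 3.4]{Mum}}]
\label{thm:mumford}
Let $x$ generate $\cO(1)$ near a boundary point of $\VBB$, and let the
functions $g_j$ be local equations of the boundary. Near that point, $\|x\|$
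and $\|x\|^{-1}$ are bounded by a power of $\bigl|\log\sum_j|g_j|\bigr|$.
\end{thm}

Mumford states this on a smooth toroidal compactification for a neat subgroup
of finite index. That space is proper and surjective over $\VBB$, which gives
the form above.

\begin{lem}\label{lem:period}
There are a quasi-finite morphism
$\wp\colon\cV\to\Gamma\backslash\mathfrak D$ and an isomorphism
$\wp^*\cO(1)\cong\lambda^{\otimes l}$ that preserves norms up to a constant
factor.
\end{lem}

\begin{proof}
On $\cV_{\mathrm{sm}}$ take the period map and the isomorphism given by the
exterior product of forms. The norms are proportional by the Riemann bilinear
relations, respectively by the Fujiki relation \cite[1.11]{Huy}. The same
formulas make sense on each $\tilde T$ of Lemma \ref{lem:local}. Since
$\tilde T\to T$ is finite and surjective, Riemann's extension theorem extends
both the map and the isomorphism over $T$. The fibers of $\wp$ are discrete,
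because those of $\tilde T\to\Gamma\backslash\mathfrak D$ are.

Algebraicity can be checked on the dense open substack $\cV_{\mathrm{sm}}$.
For $\wp$ it is Borel's theorem \cite{Bor}, applied after adding a level
structure. In algebraic frames, the isomorphism is a holomorphic function
whose modulus is a ratio of norms. By Theorem \ref{thm:mumford} and the
regularity of the Gauss--Manin connection \cite{Del}, this function has
polynomial growth at infinity. So it is algebraic.
\end{proof}

\subsection{K-moduli of Calabi--Yau fibrations over curves}\label{sub:fib}

Fix $d=n+1$ and $u\in\QQ_{>0}$. A point of the stack $\cM$ of \cite{HH1}
consists of
\begin{itemize}
\item a contraction $f\colon X\to C\cong\PP^1$ from a projective klt
$d$-fold with $K_X\sim_\QQ-uf^*\cO(1)$, and
\item an $f$-ample line bundle $A$ of degree $v_F$ on the fibers, taken
modulo $f^*\Pic C$,
\end{itemize}
such that $f$ is uniformly adiabatically K-stable. By
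\cite[Theorem 1.1]{Hat1}, the last condition means that
\begin{equation}\label{eq:stable}
b_p:=1-\lct(X;f^*p)<1-\frac u2\qquad\text{for all }p\in C.
\end{equation}
Clearly $b_p\ge0$. The divisor $B_f=\sum_p b_p\,p$ is the
\emph{discriminant}.

An integer $r$ is fixed such that $-rK_X$ is always Cartier and base point
free. In a family, $\pi\colon\cX\to S$ is flat and projective, and
$\omega_{\cX/S}^{[r]}$ is a line bundle. The sheaves
$\pi_*\omega_{\cX/S}^{[-jr]}$ are locally free and commute with base change,
and $f\colon\cX\to\cC$ is the morphism to the relative Proj of their sum. On
each fiber this algebra is $\bigoplus_jH^0(\PP^1,\cO(jru))$. Hence $\cC\to S$
is smooth with fibers $\PP^1$, and its tautological line bundle $\mathscr H$
satisfies $f^*\mathscr H=\omega_{\cX/S}^{[-r]}$. The morphism $f$ is flat by
the fiberwise criterion.

By \cite[Theorem 1.3 and proof of Theorem 5.1]{HH1}, $\cM$ is a separated
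Deligne--Mumford stack of finite type with a coarse space $M$. Each of its
connected components has the form $[Z/G]$, where $Z$ is quasi-projective and
$G$ is connected and semisimple. Over $Z$ the polarization is represented by
a line bundle $\cA$. We write $\cM_V$ and $M_V$ for the open and closed loci
where the general fiber lies in $\cV$.

Let $L$ be a $\pi$-ample $\QQ$-line bundle. Write
\[
\chi(\cX_s,jL_s)=a_0j^d+a_1j^{d-1}+\cdots,\qquad
\det\pi_*\cO(jL)=j^{d+1}\eta_0+j^d\eta_1+\cdots,
\]
the second being the Knudsen--Mumford expansion. The \emph{CM line bundle} is
$\lambda_{\mathrm{CM}}(L)=2(a_1\eta_0-a_0\eta_1)/a_0^2$. If $S$ is smooth and
quasi-projective, the Riemann--Roch theorem \cite[Theorem 18.3]{Ful} gives
\begin{equation}\label{eq:grr}
\lambda_{\mathrm{CM}}(L)=\frac1{L_s^d}\,\pi_*\left(K_{\cX/S}\cdot L^d
-\frac{d\,K_{\cX_s}\cdot L_s^{d-1}}{(d+1)L_s^d}\,L^{d+1}\right);
\end{equation}
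see also \cite[Lemma A.2]{CP}. For $t\gg0$, the bundle
$\lambda_{\mathrm{CM}}(\cA-rtK_{\cX/Z})$ descends from $Z$ to a $\QQ$-line
bundle on $M$ \cite[\S3.2]{Hat2}. This is $\Lambda_{\mathrm{CM},t}$.

\section{K-stability of quasimaps and binary forms}\label{sec:qm}

\subsection{Notations and definitions}

Fix $\iota\colon W\hookrightarrow\PP^N$, integers $m>0$ and $k\ge0$, and
positive rational numbers $a$ and $w$ such that
\[
v:=2-ak-wm>0 .
\]
In \cite{HH2} the numbers $a$ and $w$ are written $1/r$ and $u$.

\begin{defn}
A \emph{family of quasimaps} of degree $m$ and weight $w$ over $S$ consists
of
\begin{itemize}
\item a smooth proper morphism $\pi\colon\cC\to S$ with geometric fibers
$\PP^1$,
\item a boundary $a\mathcal D$, where $\mathcal D$ is a relative effective
Cartier divisor of degree $k$, and
\item a line bundle $\sL$ of relative degree $m$ with sections
$\varphi_0,\dots,\varphi_N$ that satisfy the homogeneous equations of $W$ and
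are not all identically zero on any fiber.
\end{itemize}
The last datum is the same as a morphism $\cC\to[\mathrm{Cone}(W)/\Gm]$ of
degree $m$ that sends the generic point of each fiber into $W$.

Put $\cN=-(K_{\cC/S}+a\mathcal D+w\sL)$. The \emph{CM line bundle} is defined
by
\[
\det\pi_*\cO(j\cN)=-\tfrac12j^2\,\lqm+O(j).
\]
On a smooth base, $\lqm=-\pi_*(\cN^2)$. Other normalizations differ from this
one by a positive constant.
\end{defn}

For a single quasimap $q=(\PP^1,aD,\varphi)$, let $\Fix(q)$ be the divisor of
common zeros of the $\varphi_i$. For $p\in\PP^1$ put
\[
\beta_p(q)=1-\frac v2-\mult_p\bigl(aD+w\Fix(q)\bigr).
\]

\begin{defn}
Let $(\cT,\cL)\to\mathbb A^1=\Spec\Bbbk[s]$ be a normal ample test
configuration for $(\PP^1,\cO(v))$. We compactify it trivially over
$s=\infty$ and keep the same notation. Let $\Delta=aD+wH$, where $H$ is a
general member of the linear system spanned by the $\varphi_i$. Let
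$\Delta_\cT$ be the closure of $\Delta\times\Gm$, and put
\[
\DF_q(\cT,\cL)=\frac1v\Bigl((K_{\cT/\PP^1}+\Delta_\cT)\cdot\cL
+\frac12\cL^2\Bigr).
\]
The quasimap $q$ is \emph{K-semistable} if always $\DF_q\ge0$, and
\emph{K-stable} if $\DF_q>0$ for all nontrivial $\cT$. It is
\emph{K-polystable} if it is K-semistable and $\DF_q=0$ occurs only for
configurations of product type. The latter means that $\cT_0\cong\PP^1$ and
that the extension of $q\times\Gm$ to $\cT$ has central fiber isomorphic
to $q$.
\end{defn}

\subsection{Donaldson--Futaki invariants}

Given $p\in\PP^1$, choose homogeneous coordinates $x,y$ with $p=\{x=0\}$. For
an integer $c\ge0$, let $\cT_{p,c}$ be the test configuration
$\PP^1\times\mathbb A^1$ with fiber coordinates $x'=s^{-c}x$ and $y$. It is
trivial exactly when $c=0$.

\begin{lem}\label{lem:df}
If $\cT=\cT_{p,c}$, then $\DF_q(\cT,\cL)=c\,\beta_p(q)$. For any other
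$\cT$, there are finitely many points $p_i$ and numbers $\gamma_i\ge0$ such
that $\DF_q(\cT,\cL)>\sum_i\gamma_i\beta_{p_i}(q)$.
\end{lem}

\begin{proof}
Only finitely many points $p$ will occur, and they depend only on $\cT$. As
$H$ is general, at these points $\beta_p(q)=1-\frac v2-\mult_p\Delta$. Note
also that $\DF_q$ is unchanged when a multiple of a fiber is added to $\cL$.

On $\cT_{p,c}$, the closures of $\{p'\}\times\Gm$ for $p'\ne p$ are sections
in a single numerical class $\sigma$, with $\sigma^2=c$. They are disjoint
from the closure of $\{p\}\times\Gm$. We may take $\cL=v\sigma$, and
$K_{\cT/\PP^1}\cdot\sigma=-c$ by adjunction. Hence
\[
\DF_q=-c+c\,(2-v-\mult_p\Delta)+\frac{vc}2=c\,\beta_p(q).
\]

Next suppose that $\cT_0=\sum_iE_i$ is reduced. The valuation $\ord_{E_i}$ of
$\Bbbk(\PP^1)(s)$ is $\Gm$-invariant and takes the value $1$ on $s$. So it is
determined by its restriction to $\Bbbk(\PP^1)$ \cite[Lemma 4.2]{BHJ}. This
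restriction is $c_i\ord_{p_i}$ for a point $p_i$ and an integer $c_i\ge0$.
Thus $E_i$ is the birational transform of the central fiber of
$\cT_i:=\cT_{p_i,c_i}$.

Let $\Sigma$ be a smooth surface that dominates $\cT$ and all the $\cT_i$,
and is isomorphic to them away from $s=0$. If there is only one $E_i$, then
$\Sigma\to\cT$ and $\Sigma\to\cT_1$ contract the same curves, so $\cT=\cT_1$.
Assume that there are at least two. Pull back to $\Sigma$ the class $\cL$ and
a class $\cL_i$ of degree $v$ on each $\cT_i$. The numbers
$t_i=(\cL\cdot E_i)/v$ are positive and sum to $1$. The class
$\cL-\sum_it_i\cL_i$ has degree zero on every vertical curve, so it is
numerically a multiple of a fiber. Therefore
\[
\DF_q(\cT,\cL)=\sum_it_i\DF_q(\cT_i,\cL_i)
-\frac1{2v}\sum_{i<j}t_it_j(\cL_i-\cL_j)^2 .
\]
The class $\cL_i-\cL_j$ has degree $0$ on a fiber and degree $v$ on $E_i$.
Its square is negative by the Hodge index theorem, so
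$\DF_q(\cT,\cL)>\sum_it_ic_i\beta_{p_i}(q)$.

Finally, suppose that $\cT_0$ is not reduced. Choose $e$ such that the
normalized base change $(\cT',\cL')$ by $s\mapsto s^e$ has reduced central
fiber. By the ramification formula, $K_{\cT'/\PP^1}$ is the pullback of
$K_{\cT/\PP^1}+(\cT_0)_{\mathrm{red}}-\cT_0$. Since $\cL$ is relatively
ample, $\DF_q(\cT,\cL)>\frac1e\DF_q(\cT',\cL')$. The previous cases now apply
to $\cT'$.
\end{proof}

It follows that
\begin{equation}\label{eq:crit}
q\text{ is K-semistable (resp.\ K-stable)}\iff
\beta_p(q)\ge0\text{ (resp.\ $>0$) for all }p.
\end{equation}

\begin{rem}
In \cite{HH2} a quasimap is called \emph{log Fano} if $(\PP^1,aD+wH)$ is klt
for general $H$. For $w<1$ this holds for every K-semistable quasimap, by
\eqref{eq:crit} and Bertini's theorem. For $w\ge1$ it never holds, so
imposing it would give the empty stack. We may therefore omit this condition.
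\end{rem}

\subsection{Construction of the moduli space and positivity of the CM line
bundle}

Let $R_j=H^0(\PP^1,\cO(j))$. Let $Q\subset\PP(R_m^{\oplus(N+1)})$ be the
closed subscheme cut out by the coefficients of the binary forms
$g(\varphi_0,\dots,\varphi_N)$, where $g$ runs over the homogeneous equations
of $W$. Put
\[
Y=\PP(R_k)\times Q,\qquad \mathcal H=a\,\cO(1,0)+w\,\cO(0,1).
\]
Then $Y$ is projective, and $\mathcal H$ is an ample
$\mathrm{PGL}_2$-linearized $\QQ$-line bundle.

\begin{thm}\label{thm:git}
A quasimap is K-semistable, K-stable, or K-polystable if and only if its
point of $Y$ is GIT semistable, stable, or polystable for $\mathcal H$,
respectively. Moreover,
\[
\cM^{\mathrm{Kss}}_\iota\cong[Y^{\mathrm{ss}}/\mathrm{PGL}_2]
\qquad\text{and}\qquad\lqm=2v\,\mathcal H .
\]
In particular, Theorem \ref{main1} holds with
$M^{\mathrm{Kps}}_\iota=Y^{\mathrm{ss}}/\!\!/\mathrm{PGL}_2$.
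\end{thm}

\begin{proof}
A line bundle of relative degree $m$ on $\PP^1_S$ is $\cO(m)$ twisted by a
line bundle from $S$. Hence $Y$ represents the families of quasimaps with
$\cC=\PP^1_S$. Passing to the torsor $\mathrm{Isom}_S(\PP^1_S,\cC)$
identifies the stack of all quasimaps with $[Y/\mathrm{PGL}_2]$.

Every nontrivial one-parameter subgroup of $\mathrm{SL}_2$ is a positive
multiple of one that acts on forms by $(x,y)\mapsto(sx,s^{-1}y)$ in suitable
coordinates. Let $p=\{x=0\}$. The lowest weight in a nonzero form of degree
$j$ is $2\ord_p-j$. So the Hilbert--Mumford weight of $q$ is
\[
a\,(k-2\mult_pD)+w\,\bigl(m-2\mult_p\Fix(q)\bigr)=2\beta_p(q).
\]
By \cite[Theorem 2.1]{GIT} and \eqref{eq:crit}, the two notions of
semistability agree, and so do the two notions of stability.

For $c>0$, one extends $q\times\Gm$ to $\cT_{p,c}$ by substituting $x=s^cx'$
in the equation of $D$ and in the tuple $\varphi$, and dividing each by the
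largest possible power of $s$. The central fiber is thus the limit of $q$
under the subgroup above. By Lemma \ref{lem:df}, a semistable $q$ is
K-polystable exactly when all its limits under subgroups of weight zero lie
in its own orbit. This says that the orbit is closed in $Y^{\mathrm{ss}}$
\cite[Theorem 1.4]{Kem}.

On $\PP^1\times Y$ we have $\cO(\mathcal D)=\cO(k)\boxtimes\cO(1,0)$ and
$\sL=\cO(m)\boxtimes\cO(0,1)$, equivariantly for $\mathrm{SL}_2$. So
$\pi_*\cO(j\cN)=R_{jv}\otimes\cO(-j\mathcal H)$ for divisible $j$. As
$\mathrm{SL}_2$ acts trivially on $\det R_{jv}$, the determinant of this
bundle is $-j(jv+1)\mathcal H$. Hence $\lqm=2v\mathcal H$.

Finally, the GIT quotient is projective, a multiple of $\mathcal H$ descends
to an ample line bundle on it, and its closed points are the closed
semistable orbits \cite[\S1.4]{GIT}. It is a good moduli space by
\cite[Theorem 13.6]{Alp}.
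\end{proof}

\section{Morphism from fibrations to quasimaps}\label{sec:mor}

\begin{setup}\label{setup}
Choose $l$ as in Subsection \ref{sub:fibers} and divisible by $r$. A basis
$x_0,\dots,x_N$ of $H^0(\VBB,\cO(1))$ gives
$\iota\colon\VBB\hookrightarrow\PP^N$. We use quasimaps with
\[
k=0,\qquad m=l(2-u),\qquad w=1/l,\qquad v=u .
\]
Let $f\colon\cX\to\cC$ be a family in $\cM_V(S)$, and put
$\sL=\mathscr H^{\otimes-l/r}\otimes\omega_{\cC/S}^{\otimes-l}$. This line
bundle has relative degree $m$, and
\[
f^*\sL=\omega_{\cX/S}^{[l]}\otimes f^*\omega_{\cC/S}^{\otimes-l}.
\]
Let $\cC^\circ\subset\cC$ be the open set over which the fibers of $f$ lie in
$\cV$. It meets every fiber of $\cC\to S$, and it comes with a morphism
$\xi\colon\cC^\circ\to\cV$. Over $\cC^\circ$ we have
$f^*\sL=\omega_{\cX/\cC}^{\otimes l}$, so canonically
$\sL|_{\cC^\circ}=\xi^*\lambda^{\otimes l}$. By Lemma \ref{lem:period}, the
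$x_i$ pull back to sections
\[
\varphi_0,\dots,\varphi_N\in H^0(\cC^\circ,\sL)
\]
without common zeros. All of this commutes with base change.
\end{setup}

For a single fibration $f\colon X\to C$, we write $J\colon C\to\VBB$ for the
extension of $\wp\circ\xi$ from $C^\circ$ to $C$.

\subsection{Construction of the morphism}

\begin{thm}\label{thm:alpha}
If $S$ is reduced and of finite type, then the $\varphi_i$ extend uniquely to
$\cC$ and form a family of K-stable quasimaps. This defines a morphism
$\alpha\colon(M_V)_{\mathrm{red}}\to M^{\mathrm{Kps}}_\iota$. The quasimap
$q_f$ of a fibration $f$ has underlying map $J$ and fixed part $lB_f$.
\end{thm}

We first treat a single fibration.

\begin{prop}\label{prop:order}
Let $f\colon(X,A)\to C$ be a point of $\cM_V$, and let $p\in C$.
\begin{enumerate}
\item We have $\min_i\ord_p\varphi_i=l\,b_p$.
\item The point $p$ lies in $C^\circ$ if and only if $b_p=0$ and
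$J(p)\in\Gamma\backslash\mathfrak D$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $z$ be a coordinate centered at $p$ on a small disc $\mathbb D$ with
$\overline{\mathbb D}\setminus\{p\}\subset C^\circ$. Let $\theta$ generate
$\sL$ near $\overline{\mathbb D}$. Then
$\Omega=f^*(\theta\otimes dz^{\otimes l})$ generates $\omega_X^{[l]}$ over
the disc. Put
\[
h(z)=\|\theta(z)\|^{2/l}=\int_{X_z}|\theta(z)|^{2/l}\qquad(z\ne0).
\]

(1) By Fubini's theorem, for every $c\in\QQ$,
\begin{equation}\label{eq:fubini}
\int_{f^{-1}(\mathbb D)}|z|^{-2c}\,|\Omega|^{2/l}
=\int_{\mathbb D}|z|^{-2c}\,h(z)\,|dz|^2 .
\end{equation}
By (S1), the left side is finite exactly when $c<1-b_p$.

Choose $i$ with $x_i(J(p))\ne0$. All the ratios
$\varphi_j/\varphi_i=J^*(x_j/x_i)$ are regular at $p$, so
$e:=\ord_p\varphi_i$ is the minimum in (1). By Lemma \ref{lem:period},
\begin{equation}\label{eq:h}
h(z)\asymp|z|^{-2e/l}\,\|x_i(J(z))\|^{2/l}.
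\end{equation}
By Theorem \ref{thm:mumford}, the last factor and its inverse grow at most
like a power of $|\log|z||$. So the right side of \eqref{eq:fubini} is finite
for $c<1-e/l$ and infinite for $c>1-e/l$. Hence $e=lb_p$.

(2) The conditions are necessary by (1) and Setup \ref{setup}. Assume that
they hold. Then $(X,X_p)$ is lc, so $X_p$ is reduced. Also $h$ is bounded, by
\eqref{eq:h}. Fatou's lemma on the locus where $f$ is smooth gives
\[
\int_{X_p}|\theta(p)|^{2/l}\le\liminf_{z\to0}h(z)<\infty .
\]
The form $\theta(p)$ is the residue of $\Omega/z^l$, so it generates
$\cO(l(K_{X_p^\nu}+\mathrm{Diff}))$ on the normalization of $X_p$. By (S1)
and (S2), $X_p$ is normal and klt. Being connected, it is irreducible.

The generic fiber of $f$ has trivial canonical class, so $K_X$ is linearly
equivalent to a vertical integral divisor. Near $X_p$ this divisor is an
integer multiple of $X_p=f^*p$. Thus $K_{X_p}\sim0$, and $\xi$ extends over
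$p$ as a morphism to $\cM^{\mathrm{CY}}$. Its image stays in the connected
component $\cV$.
\end{proof}

\begin{lem}\label{lem:division}
In Setup \ref{setup}, let $S$ be reduced and of finite type, and let
$\varphi\in H^0(\cC^\circ,\sL)$. If the restriction of $\varphi$ to every
closed fiber of $\cC\to S$ has no poles, then $\varphi$ extends uniquely
to $\cC$.
\end{lem}

\begin{proof}
Uniqueness is clear, so we may work \'etale locally on $S$. We may then
assume that $S=\Spec R$, $\cC=\PP^1_R$ and $\sL=\cO(m)$, and that
$\cC^\circ$ contains the section at infinity. The complement of $\cC^\circ$
is a closed subset of $\mathbb A^1_R$ that is finite over $R$. So it lies in
the zero set of a monic polynomial $g\in R[z]$. Replacing $g$ by a power,
write $\varphi=g_1/g$ with $g_1\in R[z]$.

Divide $g_1$ by $g$. Division by a monic polynomial commutes with
specialization, so the coefficients of the remainder vanish at every closed
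point of $S$. As $R$ is reduced, the remainder is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alpha}]
Since $b_p\ge0$, the sections extend by Proposition \ref{prop:order}(1) and
Lemma \ref{lem:division}. They satisfy the equations of $\VBB$ on
$\cC^\circ$, hence everywhere, and they are not all zero on any fiber. On a
closed fiber the fixed part is $lB_f$, so
$\beta_p(q_f)=1-\frac u2-b_p>0$ by \eqref{eq:stable}. The K-stable locus is
open by Theorem \ref{thm:git}, so all geometric fibers are K-stable.

By uniqueness, the construction is compatible with isomorphisms and with base
change between reduced schemes of finite type. It therefore descends from an
atlas to a morphism $(\cM_V)_{\mathrm{red}}\to\cM^{\mathrm{Kss}}_\iota$,
which induces $\alpha$.
\end{proof}

\subsection{Quasi-finiteness}

\begin{thm}\label{thm:qf}
The morphism $\alpha$ is quasi-finite.
\end{thm}

\begin{proof}
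Two GIT stable points with the same image in the quotient lie in one orbit.
So a closed fiber of $\alpha$ consists of fibrations with isomorphic
quasimaps. This fiber is of finite type over $\CC$. It is therefore enough to
show that only countably many fibrations $f\colon(X,A)\to\PP^1$ have a given
quasimap $q$.

The quasimap determines $J$, $B_f$ and the divisors $\dv\varphi_i$. By
Proposition \ref{prop:order}(2), it also determines $C^\circ$. Fix a nonempty
affine open subset $U\subset C^\circ$. Each of our fibrations restricts to an
object $\xi\in\cV(U)$ with $\wp\circ\xi=J|_U$.

\smallskip
\emph{Step 1. There are finitely many such $\xi$ up to isomorphism.}

Let $\bar\eta$ be the geometric generic point of $U$. Since $\wp$ is
quasi-finite, there are finitely many possibilities for $\xi_{\bar\eta}$. So
fix $\xi$, put $e=|\Aut(\xi_{\bar\eta})|$, and consider those $\xi'$ with
$\xi'_{\bar\eta}\cong\xi_{\bar\eta}$.

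As $\cV$ is separated and Deligne--Mumford, $\mathrm{Isom}_U(\xi,\xi')$ is
finite and unramified over $U$, of generic degree $e$. A component dominating
the smooth curve $U$ is flat over it, hence is an \'etale cover of degree at
most $e$. Since $\pi_1(U)$ is finitely generated, one finite \'etale Galois
cover $\tilde U\to U$ dominates all connected \'etale covers of degree at
most $e$. Thus $\xi'_{\tilde U}\cong\xi_{\tilde U}$. By descent, $\xi'$ is
determined by an element of the finite set
$H^1(\mathrm{Gal}(\tilde U/U),\Aut(\xi_{\tilde U}))$.

\smallskip
\emph{Step 2. There are countably many fibrations with given $q$ and $\xi$.}

Fix one of them, $f\colon(X,A)\to\PP^1$, and a resolution $\tilde X\to X$ as
in (S3). Let $f'\colon(X',A')\to\PP^1$ be another. Twisting $A'$ from the
base, we may assume that it is an ample Cartier divisor. Since $\Pic U=0$, we
can identify $(X,A)$ and $(X',A')$ over $U$.

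Choose $i$ with $\varphi_i\ne0$ and a nonzero rational $1$-form $\zeta$ on
$\PP^1$. As $\varphi_i$ is pulled back from $\cV$, the product
$\varphi_i\otimes\zeta^{\otimes l}$ defines the same rational $l$-canonical
form on $X$ and on $X'$. Its divisors are $f^*D$ and $f'^*D$, where
$D=\dv\varphi_i+l\dv\zeta$ is the same for both because they have the same
quasimap. So every divisorial valuation has the same discrepancy over $X$ as
over $X'$. In particular, every prime divisor of $X'$ has discrepancy $0$
over $X$, and hence appears on $\tilde X$.

Pull $A'$ back to a common resolution of $X'$ and $\tilde X$, and push it
forward to a divisor $\tilde A$ on $\tilde X$. Inside the function field,
\[
H^0(X',jA')=H^0(\tilde X,j\tilde A)\qquad(j\ge0).
\]
Here $\subset$ holds because pullback and pushforward preserve effectivity,
and $\supset$ holds because all prime divisors of $X'$ appear on $\tilde X$.
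So the class of $\tilde A$ in $\Pic\tilde X$ determines $(X',A')$. It then
also determines $f'$, which is the anticanonical fibration of $X'$.

Over $U$ the class of $\tilde A$ is the pullback of $A$. It therefore lies in
a fixed coset of the subgroup generated by the finitely many prime divisors
of $\tilde X$ over $\PP^1\setminus U$. This coset is countable.
\end{proof}

\subsection{Comparison of the CM line bundles}

\begin{proof}[Proof of Theorem \ref{main2}]
The morphism $\alpha$ is given by Theorems \ref{thm:alpha} and \ref{thm:qf}.
It is separated and quasi-finite, hence quasi-affine
\cite[Theorem 7.2.10]{Ols}. By Theorem \ref{main1}, $(M_V)_{\mathrm{red}}$ is
a quasi-projective scheme on which $\alpha^*\Lq$ is ample. The same then
holds for $M_V^{\mathrm{sn}}$ and $M_V^\nu$, which are finite over it.

We now prove \eqref{eq:main} on a connected component $M'$ of $M_V^\nu$. It
is the coarse space of $[Z'/G]$, where $Z'$ is a component of the
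normalization of $Z$. Let $S$ be the smooth locus of $Z'$. The maps
\[
\Pic_\QQ M'\to\Pic_\QQ[Z'/G]\to\Pic_\QQ Z'\to\Pic_\QQ S
\]
are injective: the first by the projection formula, the second because $G$ is
connected and has no characters \cite[Proposition 1.4]{GIT}, and the third by
normality. So we may compute on $S$.

The class $\cN=-(K_{\cC/S}+\frac1l\sL)$ has relative degree $u$ and satisfies
$f^*\cN=-K_{\cX/S}$. Write
\[
L:=\cA-rtK_{\cX/S}=\cA_0+\tau f^*\cN,\qquad \tau=rt+\tau_0,
\]
where $\tau_0\in\QQ$ is chosen so that $\cA_0^d=0$ on the fibers of $\pi$.
Then $L_s^d=d\tau uv_F$ and $K_{\cX_s}\cdot L_s^{d-1}=-uv_F$.

We have $f_*(\cA_0^{d-1})=v_F[\cC]$, and $f_*(\cA_0^j)=0$ for $j<d-1$ by
dimension. Put $P=\pi_*(\cA_0^d\cdot f^*\cN)$. The projection formula gives
\begin{align*}
\pi_*(K_{\cX/S}\cdot L^d)&=-P+d\tau v_F\,\lqm,\\
\pi_*(L^{d+1})&=\pi_*(\cA_0^{d+1})+(d+1)\tau P
-\tfrac{d(d+1)}2\,\tau^2v_F\,\lqm .
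\end{align*}
In \eqref{eq:grr} the coefficient of $L^{d+1}$ inside the parentheses is
$\frac1{(d+1)\tau}$. So $P$ cancels, and
\[
\lambda_{\mathrm{CM}}(L)=\frac1{2u}\,\lqm
+\frac1{\tau^2}\cdot\frac{\pi_*(\cA_0^{d+1})}{d(d+1)uv_F}.
\]
By injectivity, the class
$E:=\tau^2\bigl(\nu^*\Lambda_{\mathrm{CM},t}-\frac1{2u}\alpha_\nu^*\Lq\bigr)$
on $M'$ is independent of $t$. This proves \eqref{eq:main} and the
convergence.

On a Noetherian scheme, an ample $\QQ$-line bundle stays ample after adding a
sufficiently small multiple of a fixed one \cite[II, Exercise 7.5]{Har}.
There are finitely many components $M'$, so $\nu^*\Lambda_{\mathrm{CM},t}$ is
ample for $t\gg0$.
\end{proof}

\subsection{Removing the seminormalization}

This subsection is not needed for Theorems \ref{main1} and \ref{main2}. Over
a non-reduced base, Lemma \ref{lem:division} leaves open that the $\varphi_i$
have nilpotent polar parts. We remove them by multiplying with modular forms
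that vanish on the boundary.

\begin{proof}[Proof of Theorem \ref{main3}]
Choose finitely many homogeneous polynomials $g_j(x_0,\dots,x_N)$ of one
degree $c>0$ whose common zero set in $\VBB$ is the boundary. Let
$S\to\cM_V$ be an \'etale atlas of finite type. We claim that there is an
integer $e$ such that $g_j(\varphi)^eP(\varphi)$ extends to $\cC$ for every
$j$ and every monomial $P$.

Since $\cC\to S$ is smooth and $\cC^\circ$ is dense in each fiber,
$\cC^\circ$ is schematically dense. So extensions are unique, and we may work
on an affine open set $U=\Spec R$ of $\cC$ on which $\sL$ is trivial. By
Theorem \ref{thm:alpha} for $S_{\mathrm{red}}$, each $\varphi_i$ differs from
an element of $R$ by a nilpotent element of $\cO(U\cap\cC^\circ)$. Hence
$R'=R[\varphi_0,\dots,\varphi_N]$ is finite over $R$ and has the same
reduction.

The conductor $\mathrm{Ann}_R(R'/R)$ is an ideal of $R'$ whose zero set lies
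in $U\setminus\cC^\circ$. By Proposition \ref{prop:order}, at a closed point
of $U\setminus\cC^\circ$ either all the $\varphi_i$ vanish, or
$[\varphi_0:\dots:\varphi_N]$ is a boundary point. In both cases
$g_j(\varphi)$ vanishes there. So a power of $g_j(\varphi)$ lies in the
conductor, which proves the claim.

Let $P$ run over the monomials of a fixed degree $\rho>0$. The sections
$g_j(\varphi)^eP(\varphi)$ of $\sL^{\otimes(ec+\rho)}$ form a family of
quasimaps $q'$ to a projective space. By uniqueness of the extensions, this
family descends to $\cM_V$. Give it the weight $1/(l(ec+\rho))$, so that
again $v=u$. For a single fibration,
\[
\Fix(q'_f)=\rho\,lB_f+eD_f,
\]
where $D_f$ is the divisor of common zeros of the $g_j(\varphi)$. As
$\deg D_f\le2cl$, we get
\[
\beta_p(q'_f)\ge1-\frac u2-b_p-\frac{2ec}\rho .
\]
By Proposition \ref{prop:order}(1), $b_p\in\frac1l\mathbb Z$. So the gap in
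\eqref{eq:stable} has a positive lower bound independent of $f$ and $p$, and
all the $q'_f$ are K-stable once $\rho$ is large. Theorem \ref{main1} then
gives a morphism from $M_V$ to a projective scheme.

The ratios of the sections of $q'_f$ recover $J$, and $J$ determines
$D_f-clB_f$. Hence $q'_f$ determines $B_f$, and with it $q_f$. By Theorem
\ref{thm:qf} the new morphism is quasi-finite. It is also separated, so
$M_V$ is quasi-projective.
\end{proof}

\end{document}
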